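\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lv}{\mathfrak l}
\newcommand{\V}{\mathsf V}
\newcommand{\F}{\mathsf F}
\newcommand{\CC}{\mathbb C}

\title{Restriction of Global Bases to Levi Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every symmetrizable Kac--Moody algebra, the dominant weights $\lambda$ and standard Levi subalgebras $\lv$ are determined for which the global basis of $V^\lambda$ is a disjoint union of global bases of irreducible $U_q(\lv)$-representations. This happens exactly when each weight space lies in a single isotypic component. Rush's theorem on rectangular weights of $\mathfrak{sl}_k$ is one row of the resulting list.

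In the simply laced finite types, the Weyl group elements that permute the dual canonical basis up to scalars are then found for every $\lambda$. This gives the exact range of Rhoades's theorem and its counterparts in types $D$ and $E$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\lambda=m\omega_a$ be a rectangular weight of $\mathfrak{sl}_k$. Rush \cite{Rush} proved that the lower global basis of $V^\lambda$ \emph{splits} under $U_q(\mathfrak{sl}_{k-1})$, meaning that it is partitioned by the lower global bases of irreducible subrepresentations. Combining this with the theorem of Berenstein--Zelevinsky \cite{BZ} on the long element, he recovered the theorem of Rhoades \cite{Rhoades} that the long cycle acts on the dual canonical basis by promotion, up to sign.

For a general weight and Levi subalgebra of finite type, the global basis respects only a filtration with isotypic quotients (cf.\ Lusztig \cite{Lusztig}, Chapter 27). The general results in this direction are therefore triangularity statements. Molev and Yakimova \cite{MY} showed that the canonical basis is triangular with respect to the Gelfand--Tsetlin basis. Gossow and Yacobi \cite{GY} showed that separable elements of a simply laced Weyl group act on canonical bases by bijections up to lower-order terms. In this article we find all cases in which the exact statements hold.

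\subsection{The global bases}

Let $\g$ be a symmetrizable Kac--Moody algebra with connected Dynkin diagram $I$. Let $\lambda$ be a nonzero dominant weight, and let $\lv_J$ be the Levi subalgebra attached to a proper subset $J\subset I$. Our main result, Theorem~\ref{main}, is that the following conditions are equivalent:
\begin{itemize}
\item the lower (or upper) global basis of $V^\lambda$ splits under $U_q(\lv_J)$;
\item each weight space lies in a single $\lv_J$-isotypic component;
\item each connected component of $J$ appears, with $I$ and $\lambda$, in Table~\ref{list}.
\end{itemize}

\begin{table}[ht]
\begin{tabular}{c|l|l}
 & $(I,\lambda)$ & connected $J$, with $\emptyset\ne J\ne I$\\ \hline
1 & finite type, $\lambda$ minuscule & any\\
2 & $(A_n,m\omega_1)$, $(A_n,m\omega_n)$, & any\\
  & $(B_n,\omega_1)$, $(G_2,\omega_1)$ & \\
3 & $(A_n,m\omega_a)$ & $I\setminus\{1\}$, $I\setminus\{n\}$\\
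4 & $(D_n,m\omega_a)$, $n\ge4$ & $I\setminus\{i\}$, where $\{a,i\}$ is $\{1,n-1\}$\\
  & & or $\{1,n\}$, or $\{3,4\}$ if $n=4$\\
5 & $(C_n,\omega_a)$, $n\ge3$ & $\{n\}$, $I\setminus\{n\}$\\
6 & $(C_n,\omega_n)$, $n\ge3$ & $I\setminus\{1\}$, $I\setminus\{1,n\}$, $I\setminus\{n-1,n\}$\\
7 & $(F_4,\omega_4)$ & $J\subset\{1,2\}$ or $J\supset\{3,4\}$
\end{tabular}
\medskip
\caption{The split cases. Here $m\ge1$, the numbering is that of Bourbaki \cite{Bourbaki}, and $C_2=B_2$, $D_3=A_3$.}\label{list}
\end{table}

Row 3 is Rush's theorem, and our proof that the second condition implies the first follows his argument. Most of the work lies in the converse and in the classification. The converse applies to every \emph{good basis} in the sense of Gelfand and Zelevinsky \cite{GZ}, so passing to the dual semicanonical or Mirkovi\'c--Vilonen basis yields no further cases.

The obstruction comes from the operators $f_ie_i$, whose action on weight spaces was studied for another purpose by Millson and Toledano Laredo \cite{MTL}. For symmetric Cartan matrices, the necessity of the second condition is closely related to the indecomposability of cyclotomic quiver Hecke algebras (cf.\ Shan--Varagnolo--Vasserot \cite{SVV}). We use neither categorification nor positivity.

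\subsection{The Weyl group}

Suppose that $\g$ is simply laced of finite type. Let $M(\lambda)$ be the group of Weyl group elements that permute the dual canonical basis, at $q=1$, up to scalars. Rush \cite{Rush2} recently computed $M(2\omega_a)$ in type $A$. He also showed that $M(2\omega_a)$ contains no Coxeter element when $\omega_a$ is minuscule of type $D$ or $E$.

In Theorem~\ref{weyl} we compute $M(\lambda)$ for all $\lambda$. The role of the long cycle is taken by the Weyl group elements that preserve the extended Dynkin diagram: they lie in $M(m\omega_a)$ for every minuscule $\omega_a$ and every $m$. Besides our restriction theorem, this uses a theorem of Kimura and Oya \cite{KO}. We do not determine $M(\lambda)$ in the multiply laced types.

Section 2 collects background. Section 3 solves the branching problem that arises for maximal Levi subalgebras. Section 4 proves the restriction theorem, and section 5 treats the Weyl group.

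\section{Background}

\subsection{Representations}

We follow Kac \cite{Kac}. Let $\h\subset\g$ be the Cartan subalgebra, $\Phi$ the set of roots, $\Pi=\{\alpha_i\}$ the simple roots, $h_i$ the simple coroots, $W$ the Weyl group, and $(\cdot,\cdot)$ a standard invariant form. For $J\subset I$, let $\lv_J$ be generated by $\h$ and the $e_j,f_j$ with $j\in J$. Its root system, root lattice, and Weyl group are $\Phi_J$, $Q_J$, and $W_J$. For a weight $\mu$, we write $\mu|_J$ for its restriction to the $h_j$ with $j\in J$. Throughout, $I$ is connected and $\lambda$ is a dominant integral weight with $\lambda|_I\ne0$.

Let $\V^\lambda$ be the irreducible $\g$-representation with highest weight vector $v_\lambda$. The weights in $W\lambda$ are called \emph{extremal}. They have multiplicity one and are the weights of greatest norm. The Shapovalov form $\langle\cdot,\cdot\rangle$, for which $e_i$ and $f_i$ are adjoint, is positive definite on the real form of $\V^\lambda$.

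Under $\lv_J$, the representation $\V^\lambda$ is a direct sum of irreducible highest weight representations, whose highest weights we call \emph{$J$-highest weights}. The projections onto the isotypic components are the \emph{$J$-projections}; they are self-adjoint. A \emph{$J$-slice} is a nonzero sum of the weight spaces over a coset of $Q_J$.

\begin{df}
The triple $(I,\lambda,J)$ is \emph{pure} if each weight space of $\V^\lambda$ lies in one $\lv_J$-isotypic component. It is \emph{admissible} if each $J$-projection commutes with $f_ie_i$ for all $i\in I$.
\end{df}

\begin{lem}\label{inherit}
\begin{enumerate}
\item A triple is pure if and only if it is pure for each connected component of $J$. If it is admissible, it is admissible for each component.
\item Let $(I,\lambda,J)$ be admissible, let $K\supset J$ be connected, and let $\mu$ be a $K$-highest weight. Then $(K,\mu|_K,J)$ is admissible.
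\end{enumerate}
\end{lem}

\begin{proof}
Let $J_t$ be the components of $J$, and let $\xi_t\in Q_{J_t}$. Within $\V^\lambda_\nu$, the $\lv_J$-isotypic component of highest weight $\nu+\sum_t\xi_t$ lies in the $\lv_{J_t}$-isotypic component of highest weight $\nu+\xi_t$. This gives (1). For (2), note that the $J$-projections restrict to those of any $\lv_J$-subrepresentation.
\end{proof}

\subsection{Global bases}

Let $V^\lambda$ be the irreducible $U_q(\g)$-representation with highest weight $\lambda$. Let $(L,B)$ be its crystal basis, $\psi$ its bar involution, and $V_A$ its integral form over $A:=\mathbb Q[q,q^{-1}]$. Let $G^\lambda=\{G_b\}_{b\in B}$ be the lower global basis. The upper global basis $F^\lambda$ is its dual under the Shapovalov form.

\begin{thm}[Kashiwara \cite{Kashiwara}; Lusztig \cite{Lusztig}, Proposition 21.1.2 for (4)]\label{global}
\
\begin{enumerate}
\item The map $V_A\cap L\cap\psi(L)\to L/qL$ is bijective and sends $G_b$ to $b$. Moreover, $\psi(G_b)=G_b$.
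\item For all $i$ and $n$, a subset of $G^\lambda$ is an $A$-basis of $\sum_{k\ge n}f_i^{(k)}V_A$.
\item If $\lambda'$ and $\lambda-\lambda'$ are dominant, the $U_q^-$-linear map $V^\lambda\to V^{\lambda'}$ with $v_\lambda\mapsto v_{\lambda'}$ sends a subset of $G^\lambda$ bijectively to $G^{\lambda'}$ and the rest to zero.
\item In finite type, define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. There is a linear map $\xi$ permuting $G^\lambda$ such that $\xi e_i=f_{i^*}\xi$ and $\xi f_i=e_{i^*}\xi$.
\end{enumerate}
\end{thm}

\subsection{Classical limit}

At $q=1$, the representation $V^\lambda$ specializes to $\V^\lambda$, and $F^\lambda$ specializes to a basis $\F^\lambda$, the dual canonical basis.

\begin{df}
A basis of $\V^\lambda$ consisting of weight vectors is \emph{good} if $\ker e_i^n$ is spanned by basis elements for all $i$ and $n$.
\end{df}

Since $\ker e_i^n=(f_i^n\V^\lambda)^\perp$, Theorem~\ref{global}(2) shows that $\F^\lambda$ is good.

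\section{Branching to maximal Levi subalgebras}

In this section $J=I\setminus\{i\}$ is connected and nonempty, unless we say otherwise. Grade $\g$ by $\deg e_i=1$, $\deg f_i=-1$, and $\g_0=\lv_J$. Then $\g_{-1}$ is the irreducible $\lv_J$-representation with highest weight vector $f_i$. Let $\V[d]$ be the slice over $\lambda-d\alpha_i+Q_J$, so that $\V[d+1]=\g_{-1}\V[d]$. We determine when all slices are isotypic.

\subsection{Review}

In finite type, the \emph{level} of $\lambda$ is $\lambda(\theta^\vee)$, where $\theta$ is the highest root. The weights of level one are the minuscule weights and $(B_n,\omega_1)$, $(C_n,\omega_a)$, $(F_4,\omega_4)$, $(G_2,\omega_1)$.

Table~\ref{branch} recalls standard branching rules, up to duality and reversal of order. There $U$ is the vector representation of $\mathfrak{sl}_n$, for which we set $\omega_0=\omega_n=0$. The symbols $S$ and $S^\pm$ denote spin representations, and a number denotes an irreducible representation of that dimension. The symbol $[s]$ denotes the $s^{\text{th}}$ fundamental representation of $C_{n-1}$, with $[0]$ trivial and $[-1]=[n]=0$.

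\begin{table}[ht]
\begin{tabular}{l|l|l}
$(I,\omega_a)$ & $i$ & slices\\ \hline
$(A_n,\omega_a)$ & $1,n$ & $\Lambda^aU,\ \Lambda^{a-1}U$\\
$(B_n,\omega_1)$ & $n$ & $U,\ 1,\ U^*$\\
$(B_n,\omega_n)$ & $1$ & $S,\ S$\\
 & $n$ & $\Lambda^sU$ for $0\le s\le n$\\
$(C_n,\omega_a)$ & $1$ & $[a-1],\ [a]\oplus[a-2],\ [a-1]$\\
 & $n$ & $\V^{\omega_s+\omega_{n-a+s}}$ for $0\le s\le a$\\
$(D_n,\omega_1)$ & $1$ & $1,\ 2n-2,\ 1$\\
 & $n-1,n$ & $U,\ U^*$\\
$(D_n,\omega_{n-1})$, $(D_n,\omega_n)$ & $1$ & $S^+,\ S^-$\\
 & $n-1,n$ & $\Lambda^sU$, with $s$ even if $i=a$, odd if not\\
$(E_6,\omega_1)$, $(E_6,\omega_6)$ & $1,6$ & $1,\ 16,\ 10$\\
 & $2$ & $6,\ 15,\ 6$\\
$(E_7,\omega_7)$ & $1$ & $12,\ 32,\ 12$\\
 & $2$ & $7,\ 21,\ 21,\ 7$\\
 & $7$ & $1,\ 27,\ 27,\ 1$
\end{tabular}
\medskip
\caption{Slices of representations of level one.}\label{branch}
\end{table}

\begin{lem}\label{listed}
Every triple in Table~\ref{list}, with $J$ maximal or not, is pure.
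\end{lem}

\begin{proof}
In rows 1 and 2, all weights have multiplicity one. In row 3, the slices are irreducible by the Pieri rule.

In row 4, symmetry reduces us to two cases. For $(a,i)=(1,n)$, the slices are the spaces of harmonic polynomials of fixed bidegree on $U\oplus U^*$, which are irreducible. For $(a,i)=(n,1)$, the interlacing rules for $\mathfrak{so}_{2n}\supset\mathfrak{so}_{2n-1}\supset\mathfrak{so}_{2n-2}$ give $m+1$ irreducible summands, and there are $m+1$ slices.

In row 5 with $J=\{n\}$, all weights take values in $\{0,\pm1\}$ on $h_n$. In the other cases of rows 5 and 6, the slices are irreducible by Table~\ref{branch} and by row 3 applied to the weights $2\omega_s$.

In row 7, the nonzero weights are the short roots and have multiplicity one. The zero weight space is killed by $e_1$ and $e_2$, and it lies in a single copy of the adjoint representation of the $\mathfrak{sl}_3$ attached to $\{3,4\}$.
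\end{proof}

\subsection{Infinite type}

Suppose that $I$ is not of finite type. There is a positive imaginary root $\delta$ with support $I$ such that $\delta(h_k)\le0$ for all $k$ (\cite{Kac}, Theorem 5.6). Every weight $\mu$ of $\V^\lambda$ then satisfies
\begin{equation}\label{positive}
(\mu,\delta)\ge(\lambda,\delta)>0.
\end{equation}

\begin{lem}\label{unbounded}
\begin{enumerate}
\item For each real root $\gamma$, the integers $\mu(\gamma^\vee)$ with $\mu\in W\lambda$ are unbounded.
\item For each finite set $S$ of real roots, some $\mu\in W\lambda$ is orthogonal to no element of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take $\gamma=\alpha_j$. If $\mu(h_j)$ is bounded on $W\lambda$, so is $\mu(h_k)$ for each neighbor $k$ of $j$, because $(s_k\mu)(h_j)=\mu(h_j)-\mu(h_k)\alpha_k(h_j)$. Hence the set $\{\mu|_I:\mu\in W\lambda\}$ is finite. Its sum is $W$-invariant, hence zero, contrary to \eqref{positive}.

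(2) Choose $\mu\in W\lambda$ orthogonal to as few elements of $S$ as possible. Call a real root $\gamma$ \emph{tame} if $\mu(\beta^\vee)$ is bounded as $\beta$ ranges over the real roots with $(\beta,\gamma)\ne0$.

Suppose that $\gamma$ is tame and that $\gamma'$ is a real root with $(\gamma,\gamma')\ne0$. If $(\beta,\gamma')\ne0$ and $(\beta,\gamma)=0$, then $(s_\beta\gamma',\gamma)\ne0$. So
\[\mu\bigl((s_\beta\gamma')^\vee\bigr)=\mu(\gamma'^\vee)-\mu(\beta^\vee)\,\beta(\gamma'^\vee)\]
is bounded over such $\beta$. As $\beta(\gamma'^\vee)$ is a nonzero integer, $\gamma'$ is tame. Since $I$ is connected, all simple roots are tame. Then $\mu$ is bounded on all real coroots, contrary to (1). Thus no root is tame.

If $\mu$ were orthogonal to some $\gamma\in S$, we could therefore choose $\beta$ with $(\beta,\gamma)\ne0$ and $|\mu(\beta^\vee)|>\max_{\gamma'\in S}|\mu(\gamma'^\vee)|$. Then $s_\beta\mu$ would be orthogonal to fewer elements of $S$.
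\end{proof}

\begin{lem}\label{tensor}
Suppose that $J$ is not of finite type. Let $X$ and $X'$ be irreducible $\lv_J$-representations with $J$-dominant integral highest weights $\eta$ and $\eta'$, both nonzero on $J$. Then $X\otimes X'$ and $S^2X$ each have infinitely many isotypic components.
\end{lem}

\begin{proof}
For $w\in W_J$, write $\eta'-w\eta'=\sum_kn_k(w)\alpha_k$ with $n_k(w)\ge0$. Choose $j$ with $\eta(h_j)>0$. By Lemma~\ref{unbounded}(1) for $J$, the difference $n_j(s_jw)-n_j(w)=(w\eta')(h_j)$ is unbounded. Hence $(\eta,w\eta')$ is unbounded below.

Let $T:=\sum x_s\otimes x^s$, summed over dual bases of $\lv_J$. As a difference of Casimir operators, $T$ is scalar on each isotypic component of $X\otimes X'$. So $\langle Tz,z\rangle/\langle z,z\rangle$ is bounded on the real vectors of any finite sum of components.

Take $v\in X_\eta$ and $v'\in X'_{w\eta'}$. For $z=v\otimes v'$, this ratio is $(\eta,w\eta')$. For $X=X'$ and $z=v\otimes v'+v'\otimes v$, it is $(\eta,w\eta)$ unless $\eta-w\eta$ is a root or zero. That exception does not occur when $(\eta,w\eta)$ is very negative, since $\eta-w\eta$ then has greater norm than every root.
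\end{proof}

\begin{prop}\label{infinite}
If $I$ is not of finite type, some slice is not isotypic.
\end{prop}

\begin{proof}
First suppose that $J$ is not of finite type. The kernel of the surjection $U(\g_{<0})\otimes\V[0]\to\V^\lambda$ is generated by the singular vector $f_i^{\lambda(h_i)+1}v_\lambda$ (\cite{Kac}, Corollary 10.4). It is thus zero in degrees $d\le\lambda(h_i)$ and irreducible in degree $\lambda(h_i)+1$. If $\lambda|_J\ne0$, then $\V[1]$ is $\g_{-1}\otimes\V[0]$ less at most one irreducible summand. If $\lambda|_J=0$, then $\lambda(h_i)\ge1$, and $\V[2]$ contains $S^2\g_{-1}\otimes\V[0]$ less at most one irreducible summand. Apply Lemma~\ref{tensor}.

Now suppose that $J$ is of finite type and that all slices are isotypic. Since $\V[d]$ is a quotient of $\g_{-1}^{\otimes d}\otimes\V[0]$, it is finite-dimensional, and its weights take values $O(d)$ on each $h_j$. As $W\lambda$ is infinite, infinitely many slices contain a $J$-dominant extremal weight. Such a weight is $J$-highest of multiplicity one, so these slices are irreducible. By Weyl's formula, their dimensions are bounded by a polynomial in $d$.

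On the other hand, every $k\delta$ with $k\ge1$ is a root, and \eqref{positive} implies that $\V^\lambda$ is free over the enveloping algebra of $\bigoplus_{k\ge1}\g_{-k\delta}$ (\cite{Kac}, Proposition 5.5 and \S11.9). Let $r$ be the coefficient of $\alpha_i$ in $\delta$. All $\V[d]$ with $d\ge0$ are nonzero, so $\dim\V[d]$ is at least the number of partitions of $\lfloor d/r\rfloor$. This grows faster than any polynomial, a contradiction.
\end{proof}

\subsection{Finite type}

Suppose that $I$ is of finite type. The next two lemmas are well known.

\begin{lem}\label{cartan}
Let $K\subset I$. If $\mu'$ and $\mu''$ are $K$-highest weights of $\V^{\lambda'}$ and $\V^{\lambda''}$, then $\mu'+\mu''$ is a $K$-highest weight of $\V^{\lambda'+\lambda''}$.
\end{lem}

\begin{proof}
Under the Cartan product, $\bigoplus_\lambda\V^\lambda$ is a domain on which $\g$ acts by derivations.
\end{proof}

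\begin{lem}\label{local}
Let $\omega_a$ have level at least two, and exclude $(F_4,\omega_3)$. There is a connected $K\subset I$ with $|K|\ge2$ such that $\omega_a|_K$ is the highest root of $\Phi_K$.
\end{lem}

\begin{proof}
In types $B_n$ and $D_n$, take $K=\{a-1,\dots,n\}$. In type $E$, if $a$ is not a leaf, take a subdiagram of type $D$ in which $a$ is the second node. For the leaves $a=2,1,8$, take $E_6,E_7,E_8$, respectively. For $(F_4,\omega_2)$, take $B_3$. For $(F_4,\omega_1)$ and $(G_2,\omega_2)$, take $K=I$.
\end{proof}

\begin{prop}\label{finite}
If all slices are isotypic, then $(I,\lambda,J)$ is in Table~\ref{list}.
\end{prop}

\begin{proof}
\emph{Fundamental weights of level at least two.} Take $K$ from Lemma~\ref{local}, or take $K=C_3$ for $(F_4,\omega_3)$. We first find $w\in W$ such that $\Psi:=w\Phi_J\cap\Phi_K$ is neither empty nor all of $\Phi_K$. If $K=I$, take $w=1$. Outside type $F_4$, the diagram $K$ contains an edge conjugate to the edge $\{i,j\}$ at the leaf $i$, and we take $w$ with $w\Phi_{\{i,j\}}\subset\Phi_K$. In type $F_4$ with $|K|=3$, we can make $\Psi$ of type $B_2$. Indeed, if $J\ne K$, take $w=1$. If $J=K$, the conjugates of $\Phi_J$ are the systems $\gamma^\perp$ for the roots $\gamma$ of one length, and we take $\gamma\in\Phi_K$.

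The representation $U(\lv_K)v_\lambda$ is killed by the root vectors $e_\gamma$ with $\gamma\in\Phi^+\setminus\Phi_K$. Hence its highest weight vectors for $\Psi\cap\Phi^+$ are highest weight vectors for $w\Phi_J\cap\Phi^+$. It has two such vectors whose weights differ by a nonzero element of $\mathbb Z\Psi$. In the adjoint representation, take a vector in the Cartan subalgebra killed by $\Psi$ and a highest root vector of a component of $\Psi$. For $(F_4,\omega_3)$, use the slice $[2]\oplus[0]$ of Table~\ref{branch}. Conjugating by $w^{-1}$ gives a $J$-slice that is not isotypic.

\emph{Weights of level one.} Two cases are missing from Table~\ref{list}. The case $(C_n,\omega_a)$ with $1<a<n$ and $i=1$ is excluded by Table~\ref{branch}. For $(F_4,\omega_4)$ with $i=4$, the $J$-highest vectors form a line in the two-dimensional zero weight space, so that slice is not isotypic.

\emph{Other weights.} Write $\lambda=\lambda'+\lambda''$, with both summands dominant and nonzero. By Lemma~\ref{cartan}, the slices of $\V^{\lambda'}$ and $\V^{\lambda''}$ are isotypic. Let $\mu'_d$ and $\mu''_d$ be their highest weights, which are defined at least for $d=0,1$. The same lemma gives $\mu'_{d+1}+\mu''_0=\mu'_d+\mu''_1$, that is,
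\begin{equation}\label{progression}
\mu'_d-\mu'_{d+1}=\mu''_0-\mu''_1.
\end{equation}

If $\lambda'=\omega_a$, then $\mu'_0-\mu'_1$ is the sum $\beta$ of the simple roots on the path from $a$ to $i$. Indeed, $\omega_a-\beta$ is a weight, and for every weight $\omega_a-\zeta$ with $\zeta\ne0$, the support of $\zeta$ is connected and contains $a$. If $\lambda$ were nonzero at two nodes $a\ne b$, then \eqref{progression} for $\omega_a+\omega_b$ would equate two different paths. Therefore $\lambda=m\omega_a$ with $m\ge2$. Moreover, $\omega_a$ has level one, and $\V^{2\omega_a}$ has isotypic slices.

By \eqref{progression}, the $J$-highest weights of $\V^{\omega_a}$ form an arithmetic progression. Since the norm is strictly convex, only the first and last slices contain extremal weights. We check each case.
\begin{itemize}
\item For $(B_n,\omega_1)$, $(F_4,\omega_4)$, and $(G_2,\omega_1)$, all nonzero weights are extremal. The progression must then run from $\omega_a$ through $0$ to $-\omega_a$. So $\omega_a|_J=0$, and the first and last slices are lines. But there are more than two short roots.
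\item For $(C_n,\omega_a)$ with $a\ge2$ and $i=n$, all $a+1$ slices contain extremal weights. For $a=n$ and $i=1$, the highest weights of $[n-1],[n-2],[n-1]$ are not in arithmetic progression.
\item If $\omega_a$ is minuscule, there must be exactly two slices. Table~\ref{branch} leaves rows 3 and 4, together with $(B_n,\omega_n)$ for $i=1$ and $(C_n,\omega_1)$ for $i=n$. In these last two cases, the middle slice of $\V^{2\omega_a}$ is $\Lambda^n\CC^{2n-1}\oplus\Lambda^{n-2}\CC^{2n-1}$ or $\mathfrak{gl}_n$, and neither is isotypic.\qedhere
\end{itemize}
\end{proof}

\section{Restriction of Global Bases}

\subsection{Restricting the lower and upper global bases}

Let $J\subset I$ be arbitrary. The following argument is that of Rush \cite{Rush}.

\begin{lem}\label{based}
If $e_jG_b=0$ for all $j\in J$, then the lower global basis of $U_q(\lv_J)G_b$, with highest weight vector $G_b$, is contained in $G^\lambda$.
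\end{lem}

\begin{proof}
The representation $U_q(\lv_J)G_b$ is irreducible. Its inclusion in $V^\lambda$ commutes with the bar involutions and with Kashiwara's operators $\tilde f_j$. So it carries the integral form into $V_A$, the crystal lattice into $L$, and the crystal into $B\cup\{0\}$. Each element of its global basis is thus a nonzero element of $V_A\cap L\cap\psi(L)$ whose class lies in $B\cup\{0\}$. Apply Theorem~\ref{global}(1).
\end{proof}

\begin{prop}\label{split}
If $(I,\lambda,J)$ is pure, then $G^\lambda$ is partitioned by lower global bases of irreducible $U_q(\lv_J)$-subrepresentations, and $F^\lambda$ is partitioned by upper global bases of such subrepresentations.
\end{prop}

\begin{proof}
Purity depends only on characters, so it holds for $V^\lambda$. Let $\mu$ be a $J$-highest weight. All vectors in $V^\lambda_\mu$ are then killed by the $e_j$ with $j\in J$. The corresponding isotypic component is therefore $\widehat V^\mu\otimes V^\lambda_\mu$, where $\widehat V^\mu$ is the irreducible $U_q(\lv_J)$-representation with highest weight $\mu$. Let $\widehat G^\mu$ and $\widehat F^\mu$ be its global bases.

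By Lemma~\ref{based}, the elements of $G^\lambda$ in this component are $\widehat G^\mu\otimes G^\lambda_\mu$. Distinct components are orthogonal, and the Shapovalov form on this one is the product of the forms on the two factors. So the elements of $F^\lambda$ in it are $\widehat F^\mu\otimes F^\lambda_\mu$.
\end{proof}

\subsection{The obstruction}

\begin{lem}\label{good}
If some good basis of $\V^\lambda$ is a union of bases of the $\lv_J$-isotypic components, then $(I,\lambda,J)$ is admissible.
\end{lem}

\begin{proof}
A $J$-projection $p$ is diagonal in the basis, so it preserves each $\ker e_i^n$. Being self-adjoint, it preserves $\V^\lambda_\nu\cap\ker e_i^{n+1}\cap(\ker e_i^n)^\perp$. These are the isotypic parts of $\V^\lambda_\nu$ for the $i^{\text{th}}$ copy of $\mathfrak{sl}_2$, and $f_ie_i$ is scalar on each.
\end{proof}

\begin{prop}\label{key}
If $J=I\setminus\{i\}$ and $(I,\lambda,J)$ is admissible, then all $J$-slices are isotypic.
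\end{prop}

\begin{proof}
Let $p$ be a $J$-projection, and grade $\g$ as in section 3. The tensors in $\g_{-1}\otimes\g_1$ whose images in $U(\g)$ commute with $p$ form an $\lv_J$-submodule containing $f_i\otimes e_i$. Applying the $e_j$ with $j\in J$, which kill $f_i$, shows that it contains $f_i\otimes\g_1$. Applying the $f_j$ then shows, by induction on height in the first factor, that it is all of $\g_{-1}\otimes\g_1$.

The degree-zero part $U(\g)_0$ is spanned by words in elements of $\g_{-1}$, $\g_0$, and $\g_1$ that have equally many letters of degrees $1$ and $-1$. Modulo shorter such words, adjacent letters of different degrees may be exchanged. Hence $U(\g)_0$ is generated by $\g_0$ and $\g_{-1}\g_1$, and it commutes with $p$.

Since $\V^\lambda$ is irreducible, every nonzero vector in $\V[d]$ generates $\V[d]$ under $U(\g)_0$. Thus $p\V[d]$ is $0$ or $\V[d]$.
\end{proof}

\subsection{The classification}

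\begin{prop}\label{classify}
Let $J$ be connected, nonempty, and proper. If $(I,\lambda,J)$ is admissible, then it is in Table~\ref{list}.
\end{prop}

\begin{proof}
We induct on $|I|$. If $|I\setminus J|=1$, combine Propositions~\ref{key}, \ref{infinite}, and \ref{finite}. Otherwise, let $K\supsetneq J$ be any connected subdiagram with $|I\setminus K|=1$.

By Lemma~\ref{inherit}(2) and induction, $(K,\mu|_K,J)$ is in Table~\ref{list} for every $K$-highest weight $\mu$ with $\mu|_K\ne0$. Such weights exist because $I$ is connected, so $K$ is of finite type. The table also shows:
\begin{itemize}
\item[$(*)$] Each such $\mu|_K$ is a multiple of a minuscule fundamental weight if $K$ is of type $A$ or $D$, and has level one otherwise.
\end{itemize}
Note that every extremal weight is $W_K$-conjugate to a $K$-highest weight.

\emph{Step 1: $I$ is of finite type, and $\lambda=m\omega$ with $\omega$ of level one.}
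Suppose that $K$ is not of type $A$ or $D$, and let $\gamma$ be a long root of $\Phi_K$. Then $|\mu(\gamma^\vee)|\le1$ for all $\mu\in W\lambda$. By Lemma~\ref{unbounded}(1), $I$ is of finite type. The root $\gamma$ is long in $\Phi$, so $\lambda$ itself has level one.

Suppose that $K$ is of type $A$ or $D$. By $(*)$, every extremal weight is orthogonal to some root of each $A_2$-subsystem of $\Phi_K$. By Lemma~\ref{unbounded}(2), $I$ is of finite type. So either $I$ is simply laced, or $I$ is $B_n$ or $C_n$ with $n\ge3$ and $K=A_{n-1}$.

In the simply laced case, all $A_2$-subsystems are conjugate, so $\lambda$ is orthogonal to some root of each. Choose $a$ with $\lambda(h_a)>0$, and climb through the roots from $\alpha_a$ to $\theta$ by adding simple roots. At a step $\gamma\to\gamma+\alpha_b$, the weight $\lambda$ is positive on $\gamma$ and on $\gamma+\alpha_b$, so $\lambda(h_b)=0$. Hence $\lambda(\theta^\vee)=\lambda(h_a)$, and $\lambda$ is a multiple of a minuscule weight.

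In types $B_n$ and $C_n$, write $\lambda=\sum\ell_p\epsilon_p$ with $\ell_1\ge\dots\ge\ell_n\ge0$. The numbers $\ell_1,\ell_n,-\ell_2$ cannot be distinct, so $\lambda$ is a multiple of $\omega_n$ or $\omega_1$.

\emph{Step 2: if $m\ge2$, then $\lambda$ is in row 2.}
Here $K$ is of type $A$ or $D$. By Lemma~\ref{cartan} and $(*)$, the nonzero restrictions to $K$ of the $K$-highest weights of $\V^\omega$ are all multiples of the same fundamental weight. Table~\ref{branch} leaves only $(A_n,\omega_1)$, $(A_n,\omega_n)$, and, up to triality, $(D_n,\omega_1)$ with $K=I\setminus\{1\}$.

In the last case, $m\epsilon_2$ is a $K$-highest weight. Table~\ref{list} for $K$ then forces $J=K\setminus\{i\}$ with $i\in\{n-1,n\}$. So we could have chosen $I\setminus\{i\}$ in place of $K$, and that choice has just been excluded.

\emph{Step 3: weights of level one.}
Outside rows 1 and 2, there remain $(F_4,\omega_4)$ and $(C_n,\omega_a)$ with $n\ge3$ and $a\ge2$.

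For $(F_4,\omega_4)$, suppose that $\{3,4\}=\{j,k\}$ with $j\in J$ and $k\notin J$. Identify the zero weight space with the Cartan subalgebra of $\mathfrak{sl}_3$, as in Lemma~\ref{listed}. The line $\ker\alpha_j$ is its image under a $J$-projection. But this line is not stable under $f_ke_k\colon h\mapsto\alpha_k(h)h_k$. So $J$ is in row 7.

For $(C_n,\omega_a)$, first suppose that $J\supsetneq\{n\}$. Then $n\ge4$, and we take $K=I\setminus\{1\}$. The representation $[s]$ with $s=\min(a,n-2)$ occurs, and $(K,\omega_s,J)$ is not in Table~\ref{list}, a contradiction.

Finally, suppose that $n\notin J$, and take $K=I\setminus\{n\}$. If $a<n$, the $K$-highest weight $\omega_1+\omega_{n-a+1}$ violates $(*)$. If $a=n$, the $K$-highest weight $2\omega_2$ forces $|J|=n-2$, which is automatic for $n=3$. So $J$ is in row 6.
\end{proof}

\begin{thm}\label{main}
Let $\g$ be a symmetrizable Kac--Moody algebra with connected Dynkin diagram $I$. Let $\lambda$ be dominant integral with $\lambda|_I\ne0$, and let $J\subsetneq I$. The following are equivalent.
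\begin{enumerate}
\item $G^\lambda$ is a disjoint union of lower global bases of irreducible $U_q(\lv_J)$-subrepresentations of $V^\lambda$.
\item $F^\lambda$ is a disjoint union of upper global bases of irreducible $U_q(\lv_J)$-subrepresentations of $V^\lambda$.
\item Some good basis of $\V^\lambda$ is a union of bases of the $\lv_J$-isotypic components.
\item Each weight space of $\V^\lambda$ lies in one $\lv_J$-isotypic component.
\item For each connected component $J'$ of $J$, the triple $(I,\lambda,J')$ is in Table~\ref{list}.
\end{enumerate}
In particular, if $\g$ is infinite-dimensional, they hold only for $J=\emptyset$.
\end{thm}

\begin{proof}
Under (1) or (2), the isotypic projections of $V^\lambda$ are diagonal in one of the two global bases. Being self-adjoint, they are diagonal in $F^\lambda$. They specialize to the $J$-projections, so (3) holds for $\F^\lambda$.

Lemmas~\ref{good} and \ref{inherit}(1) and Proposition~\ref{classify} show that (3) implies (5). Lemmas~\ref{listed} and \ref{inherit}(1) show that (5) implies (4). Proposition~\ref{split} shows that (4) implies (1) and (2).
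\end{proof}

\begin{exam}
Let $\g=\mathfrak{sl}_k$ with $k\ge3$. The global basis splits under $\mathfrak{sl}_{k-1}$ only if $\lambda$ is rectangular. It splits under a proper Levi subalgebra of any other type, apart from $\h$, only if $\V^\lambda$ is an exterior or symmetric power of $\CC^k$ or its dual.
\end{exam}

\begin{exam}
Let $\g=\mathfrak{sp}_6$ and $\lambda=\omega_2$. For $J=\{1,2\}$, the global basis splits into parts of sizes $3$, $8$, and $3$. It does not split for $J=\{1\}$. It splits for $J=\{3\}$, although the slice through the zero weight is a sum of two trivial representations. Thus splitting does not force the slices to be irreducible.
\end{exam}

\section{The Range of Rhoades's Theorem}

Let $\g$ be simply laced of finite type, with $(\gamma,\gamma)=2$ for all roots $\gamma$. Let $M(\lambda)$ be the group of $w\in W$ whose representatives $\dot w$ in the simply connected group permute the lines spanned by the elements of $\F^\lambda$. Let $w_J$ be the long element of $W_J$.

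Set $\widehat\Pi:=\Pi\cup\{-\theta\}$, and let $\Omega$ be its stabilizer in $W$. The group $\Omega$ is isomorphic to the weight lattice modulo the root lattice. Its nonidentity elements are the $w_{I\setminus\{i\}}w_0$ with $\omega_i$ minuscule (\cite{Bourbaki}, VI.2.3). In type $A$, it is generated by the long cycle.

\subsection{Elements that permute the basis}

Choose $\dot w_0$ so that conjugation by it exchanges $e_i$ and $f_{i^*}$. By Schur's lemma, $\dot w_0$ acts on $\V^\lambda$ as a multiple of the map $\xi$ of Theorem~\ref{global}(4). Since $\xi$ preserves the Shapovalov form, it permutes $\F^\lambda$, so $w_0\in M(\lambda)$. Applying this to $\lv_J$ and using Proposition~\ref{split}, we find that
\begin{equation}\label{long}
w_J\in M(\lambda)\quad\text{whenever $(I,\lambda,J)$ is pure.}
\end{equation}

For $x\in W$, let $U_q^-(x)$ be the quantum nilpotent subalgebra attached to $\Phi^+\cap x\Phi^-$. It is spanned by a subset of the dual canonical basis of $U_q^-$.

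\begin{thm}[Kimura--Oya \cite{KO}, Theorem 3.8]\label{twist}
There is an algebra anti-isomorphism $U_q^-(x)\to U_q^-(x^{-1})$ that acts on weights by $-x^{-1}$ and restricts to a bijection of dual canonical bases.
\end{thm}

\begin{prop}\label{omega}
If $\omega_a$ is minuscule, then $\Omega\subset M(m\omega_a)$ for all $m\ge1$.
\end{prop}

\begin{proof}
Set $\lambda:=m\omega_a$ and $J:=I\setminus\{a\}$. We first show that $w_J\in M(\lambda)$. Let $N$ be the unipotent group with roots $\Phi^+\setminus\Phi_J$. It is abelian, so $\CC[N]$ is the symmetric algebra on its part of degree one, graded by the coefficient of $\alpha_a$. This algebra is the specialization of $U_q^-(w_Jw_0)$. The embedding
\[\V^\lambda\to\CC[N],\qquad v\mapsto\bigl(g\mapsto\langle v_\lambda,gv\rangle\bigr),\]
carries $\F^\lambda$ into the dual canonical basis. Up to a character, it intertwines the action of the Levi subgroup with its action on $\CC[N]$ by conjugation.

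Compose the map of Theorem~\ref{twist}, for $x=w_Jw_0$, with the diagram automorphism $-w_0$, and set $q=1$. We obtain an algebra automorphism $\Theta$ of $\CC[N]$ that permutes the dual canonical basis and acts on weights by $w_J$.

The part of degree one is the irreducible slice $\V[1]$ of $\V^{\omega_a}$, whose weight spaces are lines. By Lemma~\ref{based}, its basis is its global basis as an $\lv_J$-representation. So a suitable $\dot w_J$ acts on it as a scalar $c$ times a permutation of the basis. Comparing weights, this permutation is $\Theta$. Hence $\dot w_J=c^d\Theta$ in degree $d$, and $w_J\in M(\lambda)$.

This suffices in types $E_6$ and $E_7$, where $\Omega$ has prime order. In type $D$, row 4 and \eqref{long} supply a second nonidentity element of $\Omega$, which has order four. In type $A$, row 3 and \eqref{long} supply the long cycle, as in \cite{Rush}.
\end{proof}

In type $D_n$ with $n\ge3$, set $Q_k:=\sum_{p\le k}x_px_{-p}$. Then $\V^{m\omega_1}$ is the part of degree $m$ of the domain $\CC[x_{\pm1},\dots,x_{\pm n}]/(Q_n)$. With signed indices and $\epsilon_{-p}:=-\epsilon_p$, the root $\epsilon_p-\epsilon_q$ acts by $x_p\partial_q-x_{-q}\partial_{-p}$. Thus
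\begin{equation}\label{quadratic}
e_{\epsilon_p-\epsilon_q}\sum_{s=1}^nc_sx_sx_{-s}=(c_{|q|}-c_{|p|})\,x_px_{-q}.
\end{equation}
The basis in the next proof appears, as a dual semicanonical basis, in Geiss--Leclerc--Schr\"oer \cite{GLS}.

\begin{prop}\label{quadric}
In type $D_n$, the group $M(m\omega_1)$ contains the even sign changes and the reversal $\epsilon_p\mapsto\epsilon_{n+1-p}$.
\end{prop}

\begin{proof}
A weight space consists of the products $yP$, where $y$ is a fixed monomial divisible by no $x_px_{-p}$, and $P$ is a form of fixed degree $d$ in $Q_1,\dots,Q_{n-1}$.

For $k<n$, set $\deg_kz:=\max\{t:e_k^tz\ne0\}$, which is additive on products. By \eqref{quadratic}, $e_k$ kills $Q_j$ for $j\ne k$, and $e_kQ_k\ne0=e_k^2Q_k$. So $\deg_kP$ is the degree of $P$ in $Q_k$. If $\sum d_k=d$, the conditions $\deg_k\le\deg_ky+d_k$ therefore cut out the line through $y\prod Q_k^{d_k}$.

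Since $\F^\lambda$ is good, it consists of multiples of these products. Sign changes fix each $Q_k$, and the reversal sends $Q_k$ to $-Q_{n-k}$.
\end{proof}

\subsection{Elements that do not}

Let $R(\lambda)$ be the set of roots $\gamma$ such that $\ker e_\gamma^n$ is spanned by elements of $\F^\lambda$ for all $n$. It contains $\Pi$ and is stable under $M(\lambda)$. It is also stable under negation, because the powers of $e_\gamma$ and of $e_{-\gamma}$ define the same filtration of each weight space.

\begin{lem}\label{face}
Let $\lambda'$ and $\lambda-\lambda'$ be dominant, let $K\subset I$, and let $u\in W$ satisfy $u\Phi_K^+\subset\Phi^+$. Suppose that $\gamma\in\Phi_K^+$ and $u\gamma\in R(\lambda)$. Then $\ker e_\gamma\cap\V^{\lambda'}_\nu$ is spanned by elements of $\F^{\lambda'}$ for all $\nu\in\lambda'+Q_K$.
\end{lem}

\begin{proof}
The adjoint of the map in Theorem~\ref{global}(3) embeds $\F^{\lambda'}$ in $\F^\lambda$ and commutes with all $e_i$. Hence $u\gamma\in R(\lambda')$. It remains to see that $\dot u$ carries the basis lines of weight $\nu$ to those of weight $u\nu$.

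We induct on the length of $u$. Write $u=s_iu'$ with $u'$ shorter. Then $u'\Phi_K^+\subset\Phi^+$ and $u'^{-1}\alpha_i\in\Phi^+\setminus\Phi_K$, so $u'\nu+\alpha_i$ is not a weight. On the weight space of $u'\nu$, the isometry $\dot s_i=\exp(e_i)\exp(-f_i)\exp(e_i)$ is therefore a divided power of $f_i$, up to sign. By Lemma~\ref{based} with $J=\{i\}$, it matches the lines of the lower global basis, and hence those of the dual basis.
\end{proof}

\begin{prop}\label{adapted}
\begin{enumerate}
\item If $\lambda$ is not a multiple of a minuscule weight, then $R(\lambda)=\Pi\cup-\Pi$.
\item In type $D_n$, if $m\ge2$, then $R(m\omega_1)\subset\{\pm\epsilon_p\pm\epsilon_{p+1}:1\le p<n\}$.
\item Let $\omega_a$ be a minuscule weight of $A_n$ with $1<a<n$, of $D_n$ with $n\ge5$ and $a\ne1$, or of $E_6$ or $E_7$. If $m\ge2$, then $R(m\omega_a)\subset\widehat\Pi\cup-\widehat\Pi$.
\end{enumerate}
\end{prop}

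\begin{proof}
(1) Choose $\lambda'$ with $\lambda-\lambda'$ dominant, equal either to a nonminuscule fundamental weight or to $\omega_a+\omega_b$ with $a\ne b$. Take $K$ from Lemma~\ref{local} in the first case, and let $K$ be the path from $a$ to $b$ in the second. Then $U(\lv_K)v_{\lambda'}$ is the adjoint representation for $K$. On its Cartan subalgebra, $\ker e_\gamma=\ker\gamma$. The simple roots of $K$ already account for all $|K|$ coordinate hyperplanes of the basis of this weight space.

A nonsimple positive root $\beta$ is the highest root of an $A_2$-subsystem $\Psi$. Choose $u$ with $u^{-1}\Psi\subset\Phi_K$, minimal in $uW_K$. Then $u^{-1}\beta$ is positive and not simple, so $\beta\notin R(\lambda)$ by Lemma~\ref{face}.

(2) The zero weight space of $\V^{2\omega_1}$ has dimension $n-1$. By \eqref{quadratic}, the kernel of $e_{\epsilon_p\pm\epsilon_q}$ on it is the hyperplane $c_p=c_q$. The simple roots show that the coordinate hyperplanes are exactly those with $|p-q|=1$. Apply Lemma~\ref{face} with $K=I$.

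(3) There is a subdiagram $K$ of type $D_r$ in which $a$ is the first node. Here $r=3,4,5,6$ in types $A_n,D_n,E_6,E_7$, respectively. In coordinates for $K$, three indices $p<s<q$ span a subsystem $D_3=A_3$, whose roots of height two are $\epsilon_p\pm\epsilon_q$. Call the $W$-conjugates of these subsystems \emph{special}, and give them the positive systems induced by $\Phi^+$. By the computation in (2) and Lemma~\ref{face} with $\lambda'=2\omega_a$, a root of height two in a special subsystem is not in $R(m\omega_a)$.

It suffices to show that each positive root $\beta\notin\Pi\cup\{\theta\}$ has height two in a special subsystem. In types $A$ and $E$, all $A_3$-subsystems are conjugate, hence special. Choose simple roots $\alpha$ and $\alpha'$ with $(\beta,\alpha)=1$ and $(\beta,\alpha')=-1$. One of $(\alpha,\alpha')$ and $(\beta-\alpha,\alpha')$ is $-1$, and the other is $0$. So $\{\beta-\alpha,\alpha,\alpha'\}$ is a simple system of type $A_3$ in which $\beta$ has height two.

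In type $D_n$, the special subsystems consist of the differences of four vectors $\pm\epsilon_p$ with distinct indices. Order these vectors by
\[\epsilon_1\succ\dots\succ\epsilon_n\succ-\epsilon_n\succ\dots\succ-\epsilon_1.\]
Writing $\beta=y-z$ with $y\succ z$, we need one vector between $y$ and $z$ and one below $z$, with all four indices distinct. For $\beta=\epsilon_p-\epsilon_q$ with $q>p+1$, take $\epsilon_{p+1}$ and $-\epsilon_t$ for any unused $t$. For $\beta=\epsilon_p+\epsilon_q$ with $p<q$, take $\epsilon_s$ and $-\epsilon_t$ with $s>p$ and $t<q$. Such $s$ and $t$ exist unless $(p,q)$ is $(1,2)$ or $(n-1,n)$, that is, unless $\beta$ is $\theta$ or $\alpha_n$.
\end{proof}

\begin{thm}\label{weyl}
Let $\g$ be simple and simply laced, and let $\lambda\ne0$ be dominant.
\begin{enumerate}
\item If $\lambda$ is minuscule, or is $m\omega_1$ or $m\omega_n$ in type $A_n$, then $M(\lambda)=W$.
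\item If $\lambda=m\omega_1$ in type $D_n$, with $n\ge4$ and $m\ge2$, then $M(\lambda)$ is the group of order $2^n$ generated by the even sign changes and the reversal. For $n=4$, triality gives $M(m\omega_3)$ and $M(m\omega_4)$.
\item If $\lambda$ is any other multiple of a minuscule weight, then $M(\lambda)=\Omega\cup w_0\Omega$. Its order is $2n+2$, $8$, $6$, $4$ in types $A_n$, $D_n$, $E_6$, $E_7$, respectively.
\item In all remaining cases, $M(\lambda)=\{1,w_0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
In (1), all weight spaces are lines. In the other cases, the stated group lies in $M(\lambda)$ by Propositions~\ref{omega} and \ref{quadric} and the fact that $w_0\in M(\lambda)$. Conversely, if $w\in M(\lambda)$, then $w\Pi\subset R(\lambda)$, and we apply Proposition~\ref{adapted}.

In (2), the permutation underlying $w$ preserves adjacency in $\{1,\dots,n\}$, so it is the identity or the reversal.

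In (3), we have $w\Pi\subset\widehat\Pi\cup-\widehat\Pi$. Distinct elements of $\widehat\Pi$ have nonpositive inner product, so the images of adjacent simple roots carry the same sign. After multiplying by $w_0$ if necessary, $w\Pi\subset\widehat\Pi$. The remaining element of $\widehat\Pi$ is antidominant for $w\Pi$, so it equals $-w\theta$. Hence $w\in\Omega$.

In (4), the same sign argument gives $w\Pi=\Pi$ or $w\Pi=-\Pi$.
\end{proof}

\begin{exam}
Let $\g=\mathfrak{sl}_k$ with $k\ge3$. The long cycle permutes $\F^\lambda$ up to scalars if and only if $\lambda$ is rectangular. For $\lambda=m\omega_a$ with $m\ge2$ and $2\le a\le k-2$, the permutations that do so are exactly those in the dihedral group generated by the long cycle and the long element. The case $m=2$ is due to Rush \cite{Rush2}.
\end{exam}

\end{document}
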